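\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Us}{\mathsf{U}^2}
\newcommand{\Vs}{\mathsf{V}^2}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\err}{\mathbf{err}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The general fifth-order mKdV-type equation]{Long-time behavior of small solutions to the general fifth-order modified KdV-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

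\begin{document}

\begin{abstract}
We determine for which coefficients all small localized solutions to the fifth-order modified KdV-type equation obey the linear decay estimate. The answer depends on the sign of one number $\kappa$, which vanishes exactly when the nonlinearity is a derivative. For $\kappa\le0$ we prove global existence and modified scattering for small data in $L^2(\lr{x}^2dx)$, with no regularity assumption. For $\kappa<0$ there is an additional logarithmic decay. For $\kappa>0$ the decay estimate breaks down at an exponentially large time.
\end{abstract}

\maketitle

\section{Introduction}

We study real-valued solutions on the line to the Cauchy problem
\begin{equation}\label{eq}
\begin{aligned}
&\dt u-\tfrac15\dx^5u=\Nc(u):=\dx F(u)+\kappa(\dx u)^3,\qquad u(0,x)=u_0(x),\\
&F(u):=c_1u^2\dx^2u+c_2u(\dx u)^2+c_3u^5,
\end{aligned}
\end{equation}
where $c_1,c_2,c_3,\kappa\in\R$. Every linear combination of $u^2u_{xxx}$, $uu_xu_{xx}$, $u_x^3$ and $u^4u_x$ can be written as $\Nc(u)$ in exactly one way. The integrable fifth-order modified Korteweg--de Vries (mKdV) equation is the case $(c_1,c_2,c_3,\kappa)=(-2,-2,\frac65,0)$.

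Kwon \cite{Kw} proved local well-posedness in $H^s$ for $s\ge\frac34$, and showed that uniform continuity of the flow fails below this exponent. Put $\|u_0\|_{H^{s,1}}:=\|u_0\|_{H^s}+\|xu_0\|_{L^2}$. Okamoto \cite{O1} obtained global existence and modified scattering for small data in $H^{2,1}$ when
\[
\kappa=0\quad\text{and}\quad 3c_1=2c_2 .
\]
Both conditions are used in his weighted energy estimate. For the purely quintic equation he needs only $H^{\frac25,1}$; see also \cite{O2,W}. For the integrable equation, inverse scattering gives the asymptotics of large solutions: see Wang and Ma \cite{WM}, and Liu, Chen and Guo \cite{LCG}, who treat $H^{s,1}$ with $s>\frac{19}{22}$. The small-data theory of the usual mKdV equation is developed in \cite{HN99,GPR,HG,CCV}. All these long-time results concern equations that conserve
\[
m(t):=\sqrt{2\pi}\,\widehat u(t,0)=\int_\R u(t,x)\,dx .
\]

A formal computation shows what to expect when $\kappa\ne0$. Set
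\[
U(t,y):=t^{\frac15}u(t,t^{\frac15}y),\qquad Q_0(y):=\frac1{2\pi}\int_\R e^{i(y\xi+\frac15\xi^5)}d\xi .
\]
For a linear solution, $U(t)$ tends to $mQ_0$. Inserting this into the identity $t\dot m=\kappa\int U_y^3dy$ suggests
\[
t\dot m\approx\kappa c_*m^3,\qquad c_*:=\frac1{5\sqrt3\,\pi},
\]
because $c_*$ is the value of the oscillatory integral $\int(Q_0')^3dy$. We prove that this ordinary differential equation does govern the dynamics.

To state the results, we put
\[
\nu:=\tfrac14(c_2-3c_1+3\kappa),\qquad \phi:=-\tfrac45t\xi^5+\tfrac\pi4,
\]
and for $t\ge1$ and $\delta\ge0$ we measure errors on $\{\xi\ge t^{-\frac15}\}$ by
\[
\|e\|_{\Ec(t)}:=\big\|(t^{\frac15}\xi)^{\frac34}\lr\xi^{-\delta}e\big\|_{L^\infty_\xi}+t^{\frac1{10}}\big\|(t^{\frac15}\xi)^{\frac32}\lr\xi^{-\delta}e\big\|_{L^2_\xi}.
\]

\begin{thm}\label{thm1}
Let $c_1,c_2,c_3\in\R$ and $\kappa\le0$. Let either $s>0$ and $\delta=0$, or $s=0$ and $0<\delta\le10^{-3}$. Suppose that
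\[
\|u_0\|_{H^{s,1}}\le\eps\ll1 .
\]
Then \eqref{eq} has a global solution $u$ in the following sense. Schwartz data give global Schwartz solutions. If such data converge to $u_0$ in $H^{s,1}$, the solutions converge in $C(\R;H^{-\frac14})$ to a limit $u$ which depends only on $u_0$. For $t\ne0$, $u$ is $C^3$ in $x$ and solves \eqref{eq} as a distribution. If $s\ge1$, then $u\in C(\R;H^s)$ is the solution given by the local theory.

For $t\ge1$ and $k=0,1,2,3$,
\begin{equation}\label{decay}
|\partial_y^kU(t,y)|\lesssim\eps\lr y^{\frac k4-\frac38}.
\end{equation}
In the decaying region,
\begin{equation}\label{right}
\|\lr y^{\frac78-\delta}U(t)\|_{L^\infty(\R_+)}+\|\lr y^{1-\delta}U(t)\|_{L^2(\R_+)}\lesssim\eps .
\end{equation}
In the oscillatory region, there is a unique $W:\R_+\to\mathbb C$ with $|W|\lesssim\eps$ such that
\begin{equation}\label{osc}
\begin{aligned}
\widehat u(t,\xi)&=W(\xi)e^{\frac15it\xi^5+i\nu|W(\xi)|^2\log(t\xi^5)}+\err_1,\\
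(t\xi^3)^{\frac12}u(t,-t\xi^4)&=\Re\big\{W(\xi)e^{i\phi+i\nu|W(\xi)|^2\log(t\xi^5)}\big\}+\err_2,
\end{aligned}
\end{equation}
where $\|\err_j\|_{\Ec(t)}\lesssim\eps$. The self-similar behavior is as follows.

\textup{(a)} If $\kappa=0$, there is a solution $Q$ to $Q''''+yQ+5F(Q)=0$ such that
\begin{equation}\label{self}
|U(t,y)-Q(y)|\lesssim\eps t^{-\frac1{10}+C\eps^2}\lr y^{-\frac{1-\delta}4}\qquad(t\ge1,\ y\in\R).
\end{equation}

\textup{(b)} If $\kappa<0$, then either \eqref{self} holds with $Q=0$, or
\begin{equation}\label{log}
(\log t)^{\frac12}\,U(t)\longrightarrow\pm\Big(\frac{5\sqrt3\,\pi}{2|\kappa|}\Big)^{\frac12}Q_0\quad\text{in }L^\infty(\R)\text{ as }t\to\infty .
\end{equation}
If $|\int u_0|\ge C\eps^3$, then \eqref{log} holds, with the sign of $\int u_0$.
\end{thm}

Negative times are covered by the symmetry $(t,x)\mapsto(-t,-x)$, which preserves $\kappa$. The condition on $\kappa$ is necessary.

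\begin{thm}\label{thm2}
Let $c_1,c_2,c_3\in\R$, $\kappa>0$ and $0<\delta\le10^{-3}$. There is $\eps_1>0$ such that, for every Schwartz function $u_0$ with $\|u_0\|_{H^{0,1}}\le\eps\ll\eps_1$, one of the following holds.

\textup{(a)} There is a first time $T_*\in(1,\infty)$ with $|m(T_*)|=\eps_1$, and $\|U(T_*)\|_{L^\infty}\gtrsim\eps_1$.

\textup{(b)} The solution exists for all $t\ge0$ and satisfies \eqref{decay}--\eqref{self} with $Q=0$.

If $|\int u_0|\ge C\eps^3$, then \textup{(a)} holds. If $u_0=\eps\varphi$, where $\varphi$ is fixed and $\int\varphi\ne0$, then
\begin{equation}\label{life}
\lim_{\eps\to0}\eps^2\log T_*=\frac{5\sqrt3\,\pi}{2\kappa\,(\int\varphi)^2}.
\end{equation}
\end{thm}

Thus \eqref{decay} holds for all small data if and only if $\kappa\le0$. This is independent of conservation of the $L^2$ norm, which holds when $c_2=c_1+\kappa$.

The case $s=2$, $\kappa=0$, $3c_1=2c_2$ of Theorem \ref{thm1} gives all the decay and error estimates of \cite[Theorem 1.1]{O1}. The uniform rate for $U-Q$ there is about $t^{-7/100}$, on $|y|\lesssim t^{2/25}$. The rate $t^{-1/10}$ appears in \cite{LCG} for the integrable equation and bounded $y$.

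Two further features of Theorem \ref{thm1} are sharp already for the linear equation. The exponent $\frac1{10}$ cannot be increased, as the data $\eps t^{-3/10}\varphi(t^{-1/5}x)$ with $\int\varphi=0$ show. One cannot take $s<0$, because \eqref{decay} forces $\|\widehat{u_0}\|_{L^\infty}\lesssim\eps$, which the $H^{s,1}$ norm then does not control. On the other hand, we do not know what happens after $T_*$, and for rough data we prove uniqueness only among limits of smooth solutions. Logarithmic decay of a similar kind was found by Hayashi and Naumkin \cite{HN15} for cubic Schr\"odinger equations without gauge invariance.

We now outline the proof. Let
\[
\Lc:=\dt-\tfrac15\dx^5,\quad \J:=x+t\dx^4,\quad \Sc:=5t\dt+x\dx+1,\quad f(t,\xi):=e^{-\frac15it\xi^5}\widehat u(t,\xi).
\]
Then $\J$ commutes with $\Lc$ and acts on $f$ as $i\partial_\xi$. We write $f'=\partial_\xi f$. Equation \eqref{eq} is invariant under $u\mapsto\ell u(\ell^5t,\ell x)$. Hence
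\begin{equation}\label{SJ}
\Sc u=\dx\J u+5t\Nc(u)
\end{equation}
solves the linearized equation. Following the works on mKdV cited above and \cite{O1}, we control $\|f\|_{L^\infty}$ and $t^{-1/10}\|f'\|_{L^2}$, the latter through $\Sc u$.

The usual unknown $\dx^{-1}\Sc u$ is in general not in $L^2$ when $\kappa\neq0$. We therefore estimate $\Sc u$ in $H^{-1}$, on $[0,1]$ and on each rescaled interval $[t,2t]$, and treat the low frequencies of $\J u$ directly. Space-time estimates (\S\ref{S2}) and fixed-time decay estimates (\S\ref{S3}) replace the cancellation used in \cite{O1}. The result (\S\ref{S4}) is that the weighted norm contracts from $t$ to $2t$, up to a source which is superlinear in $m$. In \S\ref{S5} we obtain the asymptotic equation for $f$ by the wave packet method of Ifrim and Tataru \cite{IT}. In \S\ref{S6} we close the estimates and solve the equation for $m$.

We end with some notation. Constants may depend on the coefficients, $s$ and $\delta$. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, and $L^qL^p$ for $L^q_tL^p_x$. Let $r=1.01$, and let $0\le\sigma\le1$ be smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-r,r]$. Frequencies $N,M,K,\dots$ range over $\{1,r,r^2,\dots\}$. The multiplier $P_N$ has symbol $\sigma_1=\sigma$ if $N=1$, and $\sigma_N(\xi)=\sigma(\xi/N)-\sigma(r\xi/N)$ if $N>1$. We put $u_N=P_Nu$. A function \emph{has frequency $N$} if its Fourier transform in $x$ is supported in the support of $\sigma_N$. The operator $N^{-1}\dx$ preserves every bound on $u_N$ used below, so we replace derivatives by powers of the frequency without comment.

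\section{Local well-posedness and space-time estimates}\label{S2}

\begin{prop}\label{lwp}
For $s\ge\frac34$, \eqref{eq} is locally well-posed in $H^s$, with an existence time depending only on $\|u_0\|_{H^{3/4}}$. Schwartz data give Schwartz solutions.
\end{prop}

\begin{proof}
Well-posedness is \cite[Theorem 1.1]{Kw}; for the quintic term see also \cite[\S2]{O1}. It is proved by contraction in Bourgain spaces. The inequality $\lr{\sum\xi_j}^{s-3/4}\lesssim\sum\lr{\xi_j}^{s-3/4}$ puts all factors but one at regularity $\frac34$, which gives the existence time. If $u\in C_tH^\infty$ and $\varrho$ is a bounded regularization of $\lr x^k$, integration by parts gives
\[
\frac d{dt}\int\varrho u^2\lesssim_u\int\varrho u^2+\sum_{j\le2}\int\lr x^{k-1}(\dx^ju)^2 .
\]
Raising $k$ by $\frac12$ at a time and interpolating with $H^\infty$ proves the last claim.
\end{proof}

Let $\Us$ and $\Vs$ be the atomic space and the space of right-continuous functions of bounded $2$-variation adapted to $e^{t\dx^5/5}$, as in \cite[\S2]{HHK}. Both embed in $L^\infty L^2$. Given an initial time $t_0$, let $\|v\|_{\Us(t)}$ be the $\Us$ norm of the function which vanishes before $t_0$, equals $v$ on $[t_0,t]$, and is a free solution afterwards. It controls $\|\mathbf 1_{[t_0,t)}v\|_{\Us}$. Let $\Dc G$ be the solution to $\Lc v=G$, $v(t_0)=0$. We use three facts from \cite[\S2]{HHK}.
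\begin{itemize}
\item[(U1)] $\|\Dc G\|_{\Us(t)}\lesssim\sup_{\|z\|_{\Vs}\le1}|\int_{t_0}^t\int Gz|\lesssim\|G\|_{L^1L^2}$.
\item[(U2)] A linear functional with norm at most $A$ on $\Us$ and at most $A'\ge A$ on $L^\infty L^2$ has norm $\lesssim A(1+\log(A'/A))$ on $\Vs$.
\item[(U3)] The multiplier $\Pi_\mu$ with symbol $\sigma((\tau-\frac15\xi^5)/\mu)$ is uniformly bounded on $\Us$, and $\|(1-\Pi_\mu)z\|_{L^2L^2}\lesssim\mu^{-1/2}\|z\|_{\Us}$.
\end{itemize}
If $z$ and $z'$ have frequencies $N>1$ and $N'\le0.9N$, then
\begin{equation}\label{str}
\|z\|_{L^4L^\infty}\lesssim N^{-\frac34}\|z\|_{\Us},\qquad \|zz'\|_{L^2L^2}\lesssim N^{-2}\|z\|_{\Us}\|z'\|_{\Us}.
\end{equation}
For free solutions, the first is the Strichartz estimate of \cite{KPV}. The second follows from Plancherel's theorem, since the group velocities differ by $\sim N^4$. Both extend to $\Us$ by summation over atoms.

If functions with frequencies $M_1\ge M_2\ge M_3\ge M_4$ have a product with nonzero integral, the triangle inequality gives
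\begin{equation}\label{geom}
M_2\ge M_1/4,\qquad\text{and}\qquad M_3\le0.6M_1\ \text{ if }\ M_4\le M_1/100 .
\end{equation}

\begin{lem}\label{quad}
Let $z_0,\dots,z_3\in\Us$ have compact support in time and frequencies $N_0,\dots,N_3$. Put $N=\max_jN_j$, $K=\min(N_1,N_2,N_3)$ and $\Ic=|\iint z_0z_1z_2z_3|$.

\textup{(i)} If $\min_jN_j\le N/100$, then $\Ic\lesssim N^{-4}\prod_j\|z_j\|_{\Us}$.

\textup{(ii)} If $K\ge100N_0$, then $\Ic\lesssim N^{-\frac32}K^{-2}N_0^{\frac14}B\|z_0\|_{\Us}\|z_3\|_{\Us}$, where
\[
B:=\|z_1\|_{L^4L^\infty}\|z_2\|_{\Us}+\|z_2\|_{L^4L^\infty}\|z_1\|_{\Us}.
\]
\end{lem}

\begin{proof}
For (i), order the frequencies, pair the first with the third and the second with the fourth, and apply \eqref{geom} and \eqref{str}.

For (ii), note that on $\sum\xi_j=0$ we have
\[
\Big|\sum_{j=0}^3\xi_j^5\Big|=\frac52\prod_{k=1}^3|\xi_0+\xi_k|\sum_{j=0}^3\xi_j^2\sim N^4K .
\]
Thus $\iint\prod_j\Pi_\mu z_j=0$ for $\mu=cN^4K$ with $c$ small. We are left with terms in which one factor is $(1-\Pi_\mu)z_j$ and each other factor is $z_k$ or $\Pi_\mu z_k$. On frequencies $\lesssim N$, the kernel of $e^{t\dx^5/5}$ has $L^1$ norm $\lesssim\lr{tN^5}^{1/2}$, by the inequality $\|g\|_1^2\lesssim\|g\|_2\|xg\|_2$. Hence $\Pi_\mu$ has norm $\lesssim(N/K)^{1/2}$ on $L^4L^\infty$ at these frequencies.

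If $j\ne0$, put the $j$th factor in $L^2L^2$, put a factor with index $i\in\{1,2\}\setminus\{j\}$ in $L^4L^\infty$, and use for the remaining two
\[
\|z_kz_0\|_{L^4L^2}\le\|z_kz_0\|_{L^2L^2}^{\frac12}\|z_kz_0\|_{L^\infty L^2}^{\frac12}\lesssim K^{-1}N_0^{\frac14}\|z_k\|_{\Us}\|z_0\|_{\Us}.
\]
Let $j=0$. Since $K\le0.6N$, there is $k\in\{1,2\}$ such that \eqref{str} applies to $z_kz_3$. Interpolation with $L^\infty L^1$ gives $\|z_kz_3\|_{L^4L^{4/3}}\lesssim K^{-1}\|z_k\|_{\Us}\|z_3\|_{\Us}$. Put $(1-\Pi_\mu)z_0$ in $L^2L^4$ by Bernstein's inequality, and the last factor in $L^4L^\infty$. In both cases the constant is $\mu^{-1/2}(N/K)^{1/2}K^{-1}N_0^{1/4}$, as claimed.
\end{proof}

\section{Decay estimates}\label{S3}

In this section $0<t\le2$ is fixed, and $u$ is real with $f\in H^1_{\rm loc}$. Set
\[
a_N=a_N(u):=\|\J u_N\|_2+N^{-1}\|u_N\|_2 .
\]
Let $\Omega_N:=\{x:|x+tN^4|\le tN^4/10\}$ for $N>1$, and $\Omega_1:=\emptyset$.

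\begin{lem}\label{elliptic}
For $p=2,\infty$,
\begin{align}
\|(|x|+tN^4)u_N\|_{L^p(\R\setminus\Omega_N)}&\lesssim N^{\frac12-\frac1p}a_N,\label{ell}\\
\|u_N\|_\infty&\lesssim(tN^3)^{-\frac12}\|u_N\|_2^{\frac12}a_N^{\frac12}.\label{disp}
\end{align}
If $\tilde u$ is another such function and $K\le0.9N$, then
\begin{equation}\label{prod}
\|u_N\tilde u_K\|_2\lesssim(tN^4)^{-1}\big(a_N(u)\|\tilde u_K\|_\infty+a_K(\tilde u)\|u_N\|_\infty\big).
\end{equation}
\end{lem}

\begin{proof}
For $N=1$, \eqref{ell} follows from $x=\J-t\dx^4$. For $N>1$ put $A=t(N^4-\dx^4)$, so that $x+tN^4=\J+A$. The symbol of $A$ is at most $tN^4/20$ in modulus on the support of $\sigma_N$. Iterating, we get outside $\Omega_N$
\[
u_N=\sum_{k\ge0}(x+tN^4)^{-k-1}\J A^ku_N,\qquad\|\J A^ku_N\|_2\lesssim(k+1)(tN^4/20)^ka_N .
\]
This and Bernstein's inequality give \eqref{ell}. Estimate \eqref{disp} is the $L^1$--$L^\infty$ dispersive estimate combined with $\|g\|_1^2\lesssim\|g\|_2\|xg\|_2$. For \eqref{prod}, apply \eqref{ell} to $u_N$ outside $\Omega_N$, and to $\tilde u_K$ on $\Omega_N$, which is disjoint from $\Omega_K$.
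\end{proof}

Next fix $\ell\ge t^{-1/3}$ and set $\omega(\xi)=\lr{\xi/\ell}^{-\delta}$. On $\{\xi\ge\frac12t^{-1/3}\}$ we define
\[
\lambda=\lambda(\xi):=(t\xi^3)^{-\frac12},\qquad\|e\|_\Ec:=\|\lambda^{-\frac12}\omega e\|_{L^\infty_\xi}+\|\lambda^{-1}\omega e\|_{L^2_\xi}.
\]
On this set $\lambda\lesssim1\lesssim\xi$. Moreover $|e|\lesssim\|e\|_\Ec$ and $\|\lambda/\xi\|_\Ec\lesssim1$.

\begin{lem}\label{stat}
Suppose that $\|f\|_\infty+\|\omega f'\|_2\lesssim\eta$. Then, for $k=0,1,2,3$,
\begin{equation}\label{asym}
(\dx^ku)(-t\xi^4)=\lambda\xi^k\big\{\Re\big(i^ke^{i\phi}f(\xi)\big)+e_k(\xi)\big\},\qquad\|e_k\|_\Ec\lesssim\eta .
\end{equation}
If $tN^3\ge1$, we also have
\begin{equation}\label{sup}
\|u_N\|_\infty\lesssim(tN^3)^{-\frac12}\|\sigma_Nf\|_\infty+(tN^3)^{-\frac34}a_N .
\end{equation}
\end{lem}

\begin{proof}
Let $N>1$ and $\xi\in[N/2,2N]$. Put $\Phi(\xi,\zeta)=\frac15t\zeta^5-t\xi^4\zeta$ and $g(\zeta)=(i\zeta)^k\sigma_Nf\mathbf 1_{\zeta>0}$, so that $\|g'\|_2\lesssim N^ka_N$. By Fubini's theorem,
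\[
\int e^{i\Phi}g\,d\zeta=g(\xi)\int_{N/4}^{4N}e^{i\Phi}d\zeta+\int\Gamma(\xi,\zeta)g'(\zeta)\,d\zeta,
\]
where $\Gamma=\int_\zeta^{4N}e^{i\Phi}$ for $\zeta>\xi$ and $\Gamma=\int_\zeta^{N/4}e^{i\Phi}$ for $\zeta<\xi$. By stationary phase, the first integral on the right is $\sqrt{\pi/2}\,\lambda e^{i\phi}+O(\lambda^2/N)$. Van der Corput's lemma near $\zeta=\xi$ and two integrations by parts elsewhere give
\[
\Gamma=\frac{i\lambda^2e^{i\Phi}}{4(\zeta-\xi)}\mathbf 1_{|\zeta-\xi|>\lambda(N)}+O\Big(\lambda\Big\langle\frac{\zeta-\xi}\lambda\Big\rangle^{-2}+\frac{\lambda^2}N\Big).
\]
In particular $\|\Gamma\|_{L^2_\zeta}\lesssim\lambda^{3/2}$. For a real polynomial $\Phi$, the kernel $e^{i\Phi}(\zeta-\xi)^{-1}\mathbf 1_{|\zeta-\xi|>a}$ defines an operator on $L^2$ with norm bounded in terms of the degree only (Ricci and Stein \cite{RS}; see also \cite{KL}). With Schur's test for the remainder, $\Gamma$ has operator norm $\lesssim\lambda(N)^2$ on $L^2$. Since $\|g\|_p\lesssim N^{1/2+1/p}\|g'\|_2$, we obtain for $p=2,\infty$
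\[
\big\|\lambda^{-1}\xi^{-k}(\dx^ku_N)(-t\xi^4)-\Re(i^ke^{i\phi}\sigma_Nf)\big\|_{L^p(N/2\le\xi\le2N)}\lesssim\lambda(N)^{\frac12+\frac1p}a_N .
\]
Together with \eqref{ell}, this proves \eqref{sup}.

If $N=1$ or $\xi\notin[N/2,2N]$, then \eqref{ell} gives
\[
\lambda^{-1}\xi^{-k}|(\dx^ku_N)(-t\xi^4)|\lesssim\lambda\xi^{-\frac12}\min(N/\xi,\xi/N)^{\frac12}a_N .
\]
Now sum over $N$, using $\sum\omega(N)^2a_N^2\lesssim\eta^2$. The missing main term, containing $\sigma_1f$, is an error because $\lambda\sim\xi\sim1$ on its support.
\end{proof}

In the rest of this section $t=1$. We shall use the weaker norm
\[
[u]:=|f(0)|+\|\lr\xi^{-\delta}f'\|_2 .
\]

\begin{cor}\label{point}
A Schwartz function $u$ satisfying the hypothesis of Lemma \ref{stat} obeys \eqref{decay} and \eqref{right}, with $u,\eta$ in place of $U,\eps$. For every $u$,
\begin{equation}\label{weak}
\sum_NN^{-2\delta}a_N^2\lesssim[u]^2,\qquad\|u_N\|_\infty\lesssim N^{-1}a_N,\qquad|u(x)|\lesssim\lr x^{-\frac{1-\delta}4}[u],
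\end{equation}
and $[u]$ controls the $C^3$ norm on compact sets.
\end{cor}

\begin{proof}
For $x\le-1$ we use \eqref{asym}. For $x\ge-1$, summing \eqref{ell} gives $|\dx^ku|\lesssim\eta\lr x^{(k+\delta)/4-7/8}$; the boundedly many $N$ for which $\Omega_N$ meets this set are handled by Bernstein's inequality. If $\delta>0$, the $L^2$ bound in \eqref{right} also follows by summing \eqref{ell}. If $\delta=0$, cut $u$ off smoothly to a function $g$ which vanishes for $x\le-1$ and equals $u$ for $x\ge0$. Then $\|\J g\|_2\lesssim\eta$, and we use, as in \cite{O1}, the identity
\[
\|\J g\|_2^2=\|xg\|_2^2+\|g''''\|_2^2+2\int x(g'')^2dx .
\]
The first bound in \eqref{weak} follows from Hardy's inequality for $f-f(0)$, and the second from \eqref{disp}. These two and \eqref{ell} give the remaining claims.
\end{proof}

\begin{lem}\label{mass}
If $u$ is Schwartz, $m=\int u$ and $\|\lr\xi^{-\delta}f'\|_2\le h$, then
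\[
\Big|\int u_x^3\,dx-c_*m^3\Big|\lesssim(|m|+h)^2h .
\]
\end{lem}

\begin{proof}
Consider the trilinear form
\[
\mathcal T(u^{(1)},u^{(2)},u^{(3)})=\sum_{N_1,N_2,N_3}\int\prod_{j=1}^3\dx u^{(j)}_{N_j}\,dx .
\]
For a nonzero term with $N_1\ge N_2\ge N_3$, either $N_1\lesssim1$ or $N_3\le0.6N_1$. We apply \eqref{prod} to the first and third factors and put the second in $L^2$. By \eqref{weak}, the term is
\[
\lesssim N_1^2N_3\cdot N_1^{-4}N_3^{-1}\cdot N_1\prod_ja_{N_j}(u^{(j)})\lesssim N_1^{-1+3\delta}\prod_j[u^{(j)}].
\]
So $\mathcal T$ is bounded with respect to $[\,\cdot\,]$. Since $[Q_0]\lesssim1$ and $[u-mQ_0]\le h$, it remains to compute $\mathcal T(Q_0,Q_0,Q_0)$.

On $\xi_1+\xi_2+\xi_3=0$ we have $\frac15\sum\xi_j^5=\xi_1\xi_2\xi_3\varrho^2$, where $\varrho^2=\xi_1^2+\xi_1\xi_2+\xi_2^2$. In the associated polar coordinates, $d\xi_1d\xi_2=\frac2{\sqrt3}\varrho\,d\varrho\,d\theta$ and $\xi_1\xi_2\xi_3=\varrho^3p(\theta)$, where $p\ne0$ almost everywhere. With $\Sigma(\varrho,\theta)=\prod_j\sigma(\xi_j)$, we get
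\[
\mathcal T(Q_0,Q_0,Q_0)=\lim_{N\to\infty}\frac1{2\sqrt3\,\pi^2}\int_0^{2\pi}\!\!\int_0^\infty p\varrho^4\sin(p\varrho^5)\,\Sigma(\varrho/N,\theta)\,d\varrho\,d\theta .
\]
The inner integral equals $\frac15+\frac15\int_0^\infty\cos(pN^5\varrho^5)\partial_\varrho\Sigma\,d\varrho$. It is bounded and tends to $\frac15$ when $p\ne0$. Hence the limit is $c_*$.
\end{proof}

\section{Energy estimates}\label{S4}

Let $u$ be a Schwartz solution on $[0,T]$ with $\|u_0\|_{H^{0,1}}\le\eps$, and set
\[
h(t):=\max(1,t)^{-\frac1{10}}\big\|\lr{\min(1,t)^{\frac13}\xi}^{-\delta}f'(t)\big\|_2 .
\]
We treat short and long times together. Each of the following two settings has a time interval $I$, with left endpoint $t_0$, and a weight $\omega$.
\begin{itemize}
\item[(S)] $I=[0,\min(1,T)]$ and $\omega(t,\xi)=\lr{t^{1/3}\xi}^{-\delta}$.
\item[(L)] The solution is replaced by $\ell u(\ell^5t,\ell x)$, where $1\le\ell^5\le T$. Here $I=[1,\min(2,\ell^{-5}T)]$ and $\omega(t,\xi)=\lr{\xi/\ell}^{-\delta}$.
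\end{itemize}
In (L), the letters $u,f,m$ refer to the rescaled solution and $h$ to the original one, so that $\|\omega f'(t)\|_2=t^{1/10}h(\ell^5t)$. In either setting we put
\[
\|v\|_{Y^q}^2:=\sum_N\sup_{t\in I}\big(N^q\omega(t,N)\|v_N\|_{\Us(t)}\big)^2 .
\]
In this section and the next we assume that $\eps\le\eta\ll1$ and
\begin{equation}\label{boot}
\|u\|_{X_T}:=\sup_{0\le t\le T}\big(\|f(t)\|_\infty+h(t)\big)+\|u\|_{Y^0}\le\eta,
\end{equation}
where the last norm is that of (S). By (U1), $\|u\|_{X_T}$ is continuous in $T$.

We have to keep track of the dependence on $m$. In (S), set $b_N=\eta N^\delta$ and $\rho=\beta=\eta$. In (L), set
\begin{gather*}
\bar m=\sup_I|m|,\qquad\bar h=\sup_I\|\omega f'\|_2+\eta\ell^{-\frac12},\\
b_N=\min(\eta,\bar m+\bar hN^{\frac12}),\qquad\rho=\bar m+\bar h,\qquad\beta=\eta^{\frac{49}{50}}\rho^{\frac1{50}}.
\end{gather*}
In both settings $b_N$ is nondecreasing, $N^{-1/2}b_N$ is nonincreasing, and
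\[
\rho\lesssim b_N\lesssim\min(\rho N^{\frac12},\beta N^{\frac1{100}}).
\]
All source terms will be bounded by
\[
R:=\rho\beta^2+\sum_NN^{-\frac12}b_N^3\lesssim\eta^3 .
\]
Splitting the sum at $N=(\eta/\bar h)^2$, we see that
\begin{equation}\label{R}
R\lesssim\eta\bar m^{\frac{26}{25}}+\eta^2\bar h\qquad\text{in (L).}
\end{equation}

We record the basic bounds on $I$. For $K,K'\le N$,
\begin{equation}\label{basic}
\begin{gathered}
a_N\lesssim\rho N^\delta,\qquad N^{-\frac12}\|u_N\|_2+(tN^3)^{\frac12}\|u_N\|_\infty\lesssim\min(b_N,\eta),\\
\|u_N\|_\infty\lesssim b_NN^{\frac12},\qquad\|u_K\|_\infty\|u_{K'}\|_2\lesssim b_N^2N^{\frac12},\\
N^{\frac32}\|u_N\|_{L^2L^\infty}+N^{\frac34}\|u_N\|_{L^4L^\infty}\lesssim b_N .
\end{gathered}
\end{equation}
In (L), we have $|f|\lesssim b_N$ on $|\xi|\le2N$. This follows from the Cauchy--Schwarz inequality if $N\le\ell$, and from $b_N=\eta$ if $N>\ell$. Then \eqref{weak} and \eqref{sup} give \eqref{basic}.

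In (S), we have $a_N+\|u_N\|_{\Us(t)}\lesssim\eta/\omega(t,N)$. The fixed-time bounds follow from Bernstein's inequality, from \eqref{disp} if $tN^3\le1$, and from \eqref{sup} otherwise. The last line of \eqref{basic} follows from \eqref{str} and
\begin{equation}\label{bal}
\int_0^tN^3\|u_N(t')\|_\infty^2\frac{dt'}{\omega(t',N)}\lesssim\frac{\eta^2}{\omega(t,N)} .
\end{equation}
For $\delta>0$, \eqref{bal} is obtained from H\"older's inequality and \eqref{str} on $t'\le N^{-3}$, and from $N^3\|u_N\|_\infty^2\lesssim\eta^2/t'$ afterwards. This is the only use of $\delta>0$. When $\delta=0$ we take \eqref{bal} as an additional hypothesis, to be verified in \S\ref{S6}.

\begin{lem}\label{source}
Let $n_M:=\sup_{t\in I}tM^{-1}\|P_M\Nc(u)\|_2$. Then
\[
n_M\lesssim M^{-\frac12}\big(\min(b_M,\eta)^3+\rho\beta^2\big).
\]
In particular, $\sum_Mn_M\lesssim R$ and $n_M\lesssim M^{-1/2}b_M$.
\end{lem}

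\begin{proof}
Consider a cubic term with frequencies $N_1\ge N_2\ge N_3$. If $N_3>0.9N_1$, then $M\sim N_1$, and the first line of \eqref{basic} gives the first term of the bound. Otherwise, \eqref{prod} and \eqref{basic} give
\[
tN_1^3\|u_{N_1}u_{N_2}u_{N_3}\|_1\le tN_1^3\|u_{N_1}u_{N_3}\|_2\|u_{N_2}\|_2\lesssim\rho\,b_{N_1}^2N_1^{-\frac12+\delta}.
\]
These terms sum to $O(\rho\beta^2)$, and $P_M$ maps $L^1$ to $L^2$ with norm $\lesssim M^{1/2}$. Finally, $t^{1/2}\|u_K\|_8^4\le t^{1/2}\|u_K\|_2\|u_K\|_\infty^3\lesssim b_K^4K^{-1/2}$. Hence
\[
t\|P_M(u^5)\|_2\lesssim\sum_{N\gtrsim M}t^{\frac12}\|u_N\|_\infty\Big(\sum_Kt^{\frac18}\|u_K\|_8\Big)^4\lesssim M^{-1}\rho\beta^4 .\qedhere
\]
\end{proof}

By this lemma and (U1), $\|u_N\|_{\Us}\lesssim\eta N^{1/2}$ in (L), while $\|u_N\|_{\Us}\lesssim\eta N^\delta$ in (S). Suppose that, in Lemma \ref{quad}(ii), $z_1$ and $z_2$ are pieces of $u$ and $K\ge N^{9/10}$. Then $B\lesssim\eta^2K^{-3/4}N^{2\delta}$ in both settings. Since $N^{3/2+2\delta}K^{-7/4}\le N^{-1/20}$, we obtain
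\begin{equation}\label{mod}
N^3K\,\Ic\lesssim\eta^2N^{-\frac1{20}}N_0^{\frac14}\|z_0\|_{\Us}\|z_3\|_{\Us}\quad\text{if }K\ge\max(N^{\frac9{10}},100N_0).
\end{equation}

\begin{prop}\label{lin}
Let $G(v)$ be one of
\[
\dx(\dx^{j_1}u\,\dx^{j_2}u\,\dx^{j_3}v)\quad(j_1+j_2+j_3=2),\qquad\dx(u^4v),\qquad u_x^2v_x,
\]
where the copies of $u$ may be different solutions satisfying our hypotheses. Let $-1\le q\le0$ in \textup{(S)}, and $-1\le q\le-\frac18$ in \textup{(L)}. Then
\[
\|\Dc G(v)\|_{Y^q}\lesssim\eta^2\|v\|_{Y^q}.
\]
For the first two expressions, also $\|\Dc\dx^{-1}G(v)\|_{Y^0}\lesssim\eta^2\|v\|_{Y^{-1}}$.
\end{prop}

\begin{proof}
We use (U1) on $[t_0,t]$, testing the contribution of $v_{N_3}$ against a function $z$ of frequency $N_0$. The outer derivative enters only through a factor $N_0$, so the second assertion has the same proof as the first with $q=-1$.

For the cubic terms, let $N_1\ge N_2$ be the frequencies of the copies of $u$. Define $N,K,\Ic$ as in Lemma \ref{quad}, with $z$ and $v_{N_3}$ normalized in $\Us$. The derivatives contribute at most $d:=N_0N^2+N_1N_2N_3$. The ratio of the output weight to the input weight is $\lesssim N^\delta\max(1,N_3/N_0)$. Put
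\[
d^*:=d\max(1,N_3/N_0)\lesssim N^3(1+K/N_0).
\]
Call an interaction \emph{negligible} if $d^*\Ic\lesssim\eta^2N^{-1/20}$. We always have $\Ic\lesssim\eta^2\|z\|_{L^\infty L^2}$ by \eqref{basic}. So, by (U2), passing to $z\in\Vs$ costs only a factor $1+\log N$, and the negligible interactions can be summed absolutely over all four frequencies.

\emph{Cubic terms in \textup{(S)}.} If all frequencies exceed $N/100$, we estimate $G(v)$ in $L^1L^2$ by \eqref{bal} and sum in $\ell^2$. Otherwise, Lemma \ref{quad}(i) gives $\Ic\lesssim\eta^2N^{-4+2\delta}$. This is negligible if $K\le N^{9/10}N_0$ or $N\lesssim1$. In the remaining case the interaction is negligible by \eqref{mod}.

\emph{Cubic terms in \textup{(L)}.} There are four cases.

(i) $N_1\le N/100$. Then $N_0\sim N_3\sim N$. With $\alpha=N_1N_2/N^2$, Lemma \ref{quad}(i) gives $N^3\Ic\lesssim\eta^2\alpha^{1/2}$, and \eqref{basic} gives $N^3\Ic\lesssim\eta^2\alpha^{-3/2}\|z\|_{L^\infty L^2}$. By (U2), the bound on $\Vs$ is $\eta^2\alpha^{1/2}(1+|\log\alpha|)$, whose sum over $N_1,N_2$ is $O(\eta^2)$.

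(ii) $N_1>N/100$ and $N_2\le0.9N_1$. Bernstein's inequality and \eqref{prod} give
\[
\Ic\lesssim\|u_{N_1}u_{N_2}\|_{L^\infty L^\infty}\lesssim\eta^2N^{-\frac72+\delta}N_2^{-\frac32}.
\]
This is negligible, because $d^*\lesssim N^3N_2$.

In the other two cases $N_1\sim N_2\sim N$, so that $K\sim N_3$.

(iii) $K\ge100N_0$. Here $d^*\lesssim N^2K^2/N_0$ and $B\lesssim\eta^2N^{-1}$. Lemma \ref{quad}(ii) gives $d^*\Ic\lesssim\eta^2N^{-1/2}$.

(iv) $K<100N_0$. Then $N_3\lesssim N_0$, and $d\,\Ic\lesssim\eta^2(N_0/N)\|z\|_{L^\infty L^2}$ by \eqref{basic}. The ratio of the weights is $\lesssim(N_3/N_0)^{1/8}$. We sum over $N_1,N_2$ and apply Schur's test.

\emph{The quintic term.} We do not decompose $u$. Put $N=\max(N_0,N_3)$, so that now $d=N_0$ and $d^*=N$. Let $g$ be one of $z,v_{N_3}$ with frequency $N$. Then
\[
\|ug\|_{L^2L^2}\lesssim N^{-2}\sum_{M\le0.9N}\|u_M\|_{\Us}+\sum_{M>0.9N}\|u_M\|_{L^2L^\infty}\lesssim\eta N^{-\frac32+\delta}.
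\]
Interpolation in \eqref{basic} gives $\|u\|_{L^6L^\infty}\lesssim\sum b_MM^{-1/3}\lesssim\eta$. Hence
\[
N\Big|\iint u^4v_{N_3}z\Big|\lesssim N\|ug\|_{L^2L^2}\|u\|_{L^6L^\infty}^3\lesssim\eta^4N^{-\frac12+\delta}.
\]
The integral is also $O(\eta^4\|z\|_{L^\infty L^2})$, so this term is negligible.
\end{proof}

Consequently, if $v$ is Schwartz and $\Lc v$ is a linear combination of the expressions $G(v)$, then
\begin{equation}\label{linsol}
\|v\|_{Y^q}\lesssim\|\lr\xi^q\omega(t_0)\widehat v(t_0)\|_2 .
\end{equation}
This applies to $u$, $\dx u$, $\Sc u$, and to the difference of two solutions.

\begin{prop}\label{weighted}
For $t\in I$,
\[
\|\omega(t)(f'(t)-f'(t_0))\|_2\lesssim\eta^2\|\omega(t_0)f'(t_0)\|_2+R .
\]
\end{prop}

\begin{proof}
Let $v=\Sc u$. By \eqref{SJ}, Lemma \ref{source} and \eqref{linsol},
\[
\|v\|_{Y^{-1}}\lesssim\|\omega(t_0)f'(t_0)\|_2+R .
\]
Since $(1-P_1)\J u=\dx^{-1}(1-P_1)(v-5t\Nc(u))$, Proposition \ref{lin} and Lemma \ref{source} give the claim for this part. It remains to show that $\|\Dc P_1\J\Nc(u)\|_{L^\infty L^2}\lesssim R+\eta^2\|v\|_{Y^{-1}}$.

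Let $z$ be a free solution of frequency $1$ with $\|z\|_2\le1$, restricted to $[t_0,t)$. We have
\[
\iint z\J\Nc(u)=\iint t\,\dx^4z\,\Nc(u)-\iint(z+xz_x)F(u)+\kappa\iint xzu_x^3 .
\]
The first term is $O(R)$ by Lemma \ref{source}. For the quintic part of $F$, we use $\|\lr xu_N\|_2\lesssim b_NN^{1/2}(1+tN^4)$ and \eqref{basic} to get
\[
\|\lr x^{\frac15}u_N\|_{L^5L^{10}}^5\le\int_I\|\lr xu_N\|_2\|u_N\|_\infty^4\,dt\lesssim b_N^5N^{-\frac32}.
\]
Summing fifth roots gives $\|\lr xu^5\|_{L^1L^2}\lesssim\rho\beta^4$.

For the cubic parts, let $p_1,p_2,p_3$ be the pieces of $u$, with frequencies $N=N_1\ge N_2\ge N_3=K$. By \eqref{geom}, $N_2\sim N$. A term without the factor $x$ is
\[
\lesssim N^2\|p_1\|_{L^2L^\infty}\|p_2\|_{L^2L^\infty}\|p_3\|_{L^\infty L^2}\lesssim N^{-1}K^{\frac12}b_N^3,
\]
and these sum to $O(R)$. The other terms are bounded by $N^2K|\iint xzp_1p_2p_3|$, possibly with $z_x$ for $z$. Those with $N\lesssim1$ are $O(b_1^3)$. So let $N$ be large, in which case $K\le0.6N$.

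Put $A=\dx^4$. The identity $p\,\J\tilde p-(\J A^{-1}p)A\tilde p=xp\tilde p-x(A^{-1}p)(A\tilde p)$ telescopes to
\[
xp_1p_3=\sum_{k\ge0}\big\{A^{-k}p_1\cdot\J A^kp_3-\J A^{-k-1}p_1\cdot A^{k+1}p_3\big\}.
\]
The multipliers $(N^{-4}A)^{-k}$ on $p_1$ and $(K^{-4}A)^k$ on $p_3$ cost at most $C(k+1)r^{8k}$ in each norm we use. Since $r^4K/N\le0.7$, the series converges geometrically, and it suffices to estimate the terms with $k=0$. These have the form
\begin{equation}\label{two}
N^2K\Big|\iint zp_1p_2\,\J p_3\Big|\quad\text{and}\quad N^2K\Big(\frac KN\Big)^4\Big|\iint z(\J p_1)p_2p_3\Big| .
\end{equation}
If the factor containing $\J$ is replaced by a function $g$, the $L^2L^\infty$ bounds show that both expressions are
\begin{equation}\label{triv}
\lesssim(K/N)\,b_N^2\|g\|_{L^\infty L^2}.
\end{equation}
For $K\le N^{9/10}$ this gives $\rho b_N^2N^{-1/10+\delta}$, which sums to $O(\rho\beta^2)$.

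Let $K>N^{9/10}$, and let $M\in\{K,N\}$ be the frequency of the factor containing $\J$. We commute $\J$ with the multipliers and use \eqref{SJ}. Up to smooth multipliers, this factor becomes $\dx^{-1}v_M+g$, where
\[
\|g\|_{L^\infty L^2}\lesssim n_M+M^{-\frac12}b_M\lesssim K^{-\frac12}b_N .
\]
By \eqref{triv}, $g$ contributes $N^{-1}K^{1/2}b_N^3$, which sums to $O(R)$. By \eqref{mod}, the contribution of $\dx^{-1}v_M$ to \eqref{two} is $\lesssim\eta^2N^{-1}\|v\|_{Y^{-1}}$, which is summable.
\end{proof}

We now return to the original variables. By scaling, Lemma \ref{mass} gives
\begin{equation}\label{mode}
t\dot m=\kappa c_*m^3+O\big((|m|+h)^2h\big)\qquad(t\ge1).
\end{equation}

\begin{cor}\label{hbound}
In \textup{(S)}, $\|u\|_{Y^0}+\sup_Ih\lesssim\eps+\eta^3$ and $\sup_I|m-m(0)|\lesssim\eta^3$. For $1\le t\le T$,
\begin{equation}\label{h}
h(t)\lesssim\min\big\{(\eps+\eta^3)t^{-\frac1{11}},\ \eta t^{-\frac1{10}+C\eta^2}\big\}+\eta|m(t)|^{\frac{26}{25}} .
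\end{equation}
\end{cor}

\begin{proof}
The claims in (S) follow from Propositions \ref{lin} and \ref{weighted}, which also give $\|f(t)-f(0)\|_{H^1(-1,1)}\lesssim\eta^3$.

In (L), \eqref{mode} gives $|\dot m|\lesssim\eta^2\rho$, so $\bar m\lesssim|m(1)|+\eta^2\bar h$. We insert this and \eqref{R} in Proposition \ref{weighted}, and absorb $\eta^2\sup_I\|\omega f'\|_2$. In the original variables, for $1\le t\le t'\le\min(2t,T)$, we get
\begin{align*}
h(t')&\le\big((t/t')^{\frac1{10}}+C\eta^2\big)h(t)+C\eta|m(t)|^{\frac{26}{25}}+C\eta^3t^{-\frac1{10}},\\
|m(t')-m(t)|&\lesssim\eta^2\big(|m(t)|+h(t)+\eta t^{-\frac1{10}}\big).
\end{align*}
In particular $h\lesssim\eps+\eta^3$ on $[1,2]$. Fix $C_1$ large compared with $C/(1-2^{-1/10})$. For small $\eta$, the function $\tilde h=h-C_1\eta|m|^{26/25}$ then satisfies
\[
\tilde h(2t)\le(2^{-\frac1{10}}+C'\eta^2)\tilde h(t)+C'\eta^3t^{-\frac1{10}}.
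\]
Iterating from $[1,2]$ gives the second bound in the minimum. Using $2^{-1/10}+C'\eta^2\le2^{-1/11}$ in the resulting sum gives the first.
\end{proof}

\section{Wave packets}\label{S5}

Fix a real $\chi\in C_0^\infty(-\frac12,\frac12)$ with $\int\chi=1$. For $\xi>0$ and $t\ge t_\xi:=\max(\xi^{-3},\xi^{-5})$, define
\[
\gamma(t,\xi):=\int f(t,\xi+\lambda\theta)\chi(\theta)\,d\theta,\qquad\lambda=(t\xi^3)^{-\frac12}.
\]
For $t\le1$, let $\Ec(t)$ be the norm $\Ec$ of \S\ref{S3} with $\ell=t^{-1/3}$, restricted to $\xi\ge t^{-1/3}$. For $t\ge1$, the norm $\Ec(t)$ of the introduction becomes $\Ec$ at time $1$, restricted to $\xi\ge1$, after the rescaling with $\ell=t^{1/5}$.

\begin{prop}\label{packet}
For $0<t\le T$,
\[
\|\gamma-f\|_{\Ec(t)}\lesssim h(t),\qquad\big\|t\dt\gamma-i\nu|\gamma|^2\gamma\big\|_{\Ec(t)}\lesssim h(t)+\eta^3 .
\]
\end{prop}

\begin{proof}
By scaling, we may work in (S), or in (L) at $t=1$. Then $\lambda\le1\le\xi$. We have $\gamma=\int u\overline\Psi\,dx$, where
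\[
\Psi=e^{i(x\xi+\frac15t\xi^5)}\psi(z),\qquad z=\lambda(x+t\xi^4),\qquad\widehat\psi(\theta)=\chi(\theta)e^{\frac15it((\xi+\lambda\theta)^5-\xi^5-5\xi^4\lambda\theta)}.
\]
The last phase is a polynomial in $\theta$ with bounded coefficients. So $\psi$ is bounded in the Schwartz class. Moreover,
\[
t\dt\gamma=t\int\Nc(u)\overline\Psi\,dx-\frac\lambda2\int f'(\xi+\lambda\theta)\,\theta\chi(\theta)\,d\theta .
\]
The last term and $\gamma-f$ are $O(\int_{|\zeta-\xi|\le\lambda/2}|f'|\,d\zeta)$. By the Cauchy--Schwarz inequality and the maximal theorem, their $\Ec$ norms are $\lesssim\|\omega f'\|_2$. Below, $\err$ denotes terms whose $\Ec$ norm is $O(\eta^3)$; this includes all terms of size $\eta^3\lambda/\xi$.

Let $\vartheta$ be a fixed smooth function of $-x/(t\xi^4)$, equal to $1$ near $1$ and supported in $[\frac12,2]$. On its support write $x=-t\zeta^4$, so that $|\zeta-\xi|\sim\lambda|z|$. By \eqref{asym},
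\[
\dx^ku=\lambda\xi^k\big\{\Re\big(i^ke^{i\phi(\zeta)}f(\xi)\big)+O(e)\big\},\qquad e:=\sum_{j=0}^3|e_j(\zeta)|+|f(\zeta)-f(\xi)|+\eta\frac\lambda\xi\lr z .
\]
Here $e\lesssim\eta$. Also $\|\int\vartheta e|\psi|\,dz\|_\Ec\lesssim\eta$, again by the Cauchy--Schwarz inequality and the maximal theorem. We substitute in
\[
\Nc(u)=c_1u^2u_{xxx}+2(c_1+c_2)uu_xu_{xx}+(c_2+\kappa)u_x^3+5c_3u^4u_x
\]
and separate the first and third harmonics. The quintic term contributes $O(\eta^5\lambda^3\xi^{-2})$ to $t\Nc(u)$. Thus, with a constant $\nu'$,
\[
t\Nc(u)-\nu|f(\xi)|^2\xi^{-1}u_x=\lambda\Re\big(\nu'e^{3i\phi(\zeta)}f(\xi)^3\big)+O(\lambda\eta^2e).
\]
The phases $\pm3\phi-x\xi$ have $x$-derivatives $\pm3\zeta-\xi$, of size $\xi$. One integration by parts shows that the third harmonic contributes $O(\eta^3\lambda/\xi)$ to the integral against $\vartheta\overline\Psi$. So the left side, integrated against $\vartheta\overline\Psi$, is $\err$.

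On the support of $1-\vartheta$ we have $|z|\gtrsim\xi/\lambda$, and hence $\|(1-\vartheta)\Psi\|_{H^2}\lesssim\lambda/\xi$. The left side is $O(\eta^3)$ in $H^{-2}(\R)$, by Lemma \ref{source} and $\|f\|_\infty\le\eta$. Therefore
\[
t\int\Nc(u)\overline\Psi\,dx=\nu|f(\xi)|^2\xi^{-1}\int u_x\overline\Psi\,dx+\err .
\]
Finally, $\xi^{-1}\int u_x\overline\Psi\,dx=i\gamma+O(\eta\lambda/\xi)$, and $(|f|^2-|\gamma|^2)\gamma=\err$.
\end{proof}

\section{Proof of the main theorems}\label{S6}

We first consider Schwartz solutions, and allow any $\kappa\in\R$.

\emph{Step 1: the a priori bound.} Let $M(T)=\eps+\sup_{1\le t\le T}|m(t)|$, with $M(T)=\eps$ if $T<1$. Assume \eqref{boot}. By Corollary \ref{hbound}, $\|u\|_{Y^0}$ and $h$ are $O(M(T)+\eta^3)$.

The same bound holds for $f(t,\xi)$ when $t\le t_\xi$. For $t\le1$ this follows from Sobolev's inequality and the bounds on $\omega f$ and $\omega f'$ in $L^2$. For $t\ge1$ it follows from $|f(t,\xi)|\lesssim|m(t)|+h(t)$, valid for $\xi\le t^{-1/5}$.

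For $t\ge t_\xi$, Proposition \ref{packet} bounds $|t\dt|\gamma||$ by $h+\eta^3$ times
\[
C(t\xi^3)^{-\frac14+\frac\delta3}\quad(t\le1),\qquad C(t^{\frac15}\xi)^{-\frac34}\lr\xi^\delta\quad(t\ge1).
\]
The integral of this factor over $[t_\xi,\infty)$ against $dt/t$ is bounded uniformly in $\xi$. Since $|\gamma-f|\lesssim h$, we get $\|u\|_{X_T}\lesssim M(T)+\eta^3$. We apply this with $\eta=\max(\eps,\|u\|_{X_T})$. By continuity, there is $\eps_1>0$ such that
\begin{equation}\label{apriori}
\|u\|_{X_T}\lesssim M(T)\qquad\text{as long as }M(T)\le2\eps_1 .
\end{equation}
On such an interval, \eqref{linsol} for $u$ and $\dx u$ with $q=-\frac18$ gives $\|u(t)\|_{H^{3/4}}\le C(T)\|u_0\|_{H^1}$, where $C(T)$ is locally bounded. By Proposition \ref{lwp}, the solution continues as long as $|m|\le\eps_1$.

If $s>0$ and $\delta=0$, we must still verify \eqref{bal}. We may assume $s\le1$. Apply the preceding argument on $[0,1]$ with $\delta'=\min(s/4,10^{-3})$ in place of $\delta$. Then \eqref{linsol} for $\dx u$ with $q=s-1$ gives $\|u_N\|_2\lesssim\eps N^{-s+\delta'}$. By \eqref{disp}, $tN^3\|u_N\|_\infty^2\lesssim\eps^2N^{-s/2}$. We integrate this over $[N^{-3},1]$ and treat $[0,N^{-3}]$ as before. This proves \eqref{bal} with $\omega=1$.

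\emph{Step 2: global existence.} Suppose $|m|\le\eps_1$ on $[1,t]$. By \eqref{mode} and \eqref{apriori}, $|t\dot m|\lesssim M(t)^3$. Hence $M(t)\lesssim\eps$ for $\log t\le c\eps^{-2}$. We use \eqref{h} with $\eta\sim M(t)$, taking the first bound in the minimum in this range of times and the second one afterwards. With $g(t):=\eps t^{-1/11}$, we obtain
\begin{equation}\label{ode}
h\lesssim g+|m|^{\frac{26}{25}},\qquad t\dot m=\kappa c_*m^3+O\big(|m|^{3+\frac1{25}}+m^2g+g^3\big).
\end{equation}
We may decrease $\eps_1$ without changing these constants. If $\kappa=0$, then $m$ is constant. If $\kappa<0$, then $t\dt|m|\le C(|m|g+g^3)$, so $|m|\lesssim\eps$ by Gronwall's inequality. Thus for $\kappa\le0$ the solution is global, and
\begin{equation}\label{global}
\sup_T\|u\|_{X_T}\lesssim\eps .
\end{equation}

\emph{Step 3: the decaying and oscillatory regions.} This step uses only \eqref{global}. Corollary \ref{point}, applied to $U(t)$, gives \eqref{decay} and \eqref{right}. By Proposition \ref{packet}, $t\dt\gamma=i\nu|\gamma|^2\gamma+e$ with $\|e\|_{\Ec(t)}\lesssim\eps$. So $|\gamma|$ has a limit $A(\xi)$, and $||\gamma|-A|\le\int_t^\infty|e|\,dt'/t'$. Then $\gamma e^{-i\nu A^2\log(t\xi^5)}$ has a limit $W$, with $|W|=A$ and
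\[
\big|\gamma-We^{i\nu|W|^2\log(t\xi^5)}\big|\lesssim\int_t^\infty\Big(1+\log\frac{t'}t\Big)|e(t',\xi)|\frac{dt'}{t'} .
\]
Both weights in $\Ec(t)$ contain a positive power of $t$. By Minkowski's inequality, the right side is $O(\eps)$ in $\Ec(t)$. Proposition \ref{packet} and \eqref{asym} now give \eqref{osc}, which in turn determines $W$.

\emph{Step 4: the self-similar limit for $\kappa=0$.} Put $w=\J u+5tF(u)$. Then $w_x=\Sc u$ and $\Lc w=F'(u)w_x$, where $F'(u)$ is the linearization of $F$. By \eqref{decay}, $\|F(u(1))\|_2\lesssim\eps^3$, so $\|w(1)\|_{H^{-\delta}}\lesssim\eps$. By \eqref{linsol} and the last part of Proposition \ref{lin}, this norm grows by a factor at most $1+C\eps^2$ on each interval $[t,2t]$. Since
\[
w(t,t^{\frac15}y)=U_{yyyy}+yU+5F(U),
\]
the right side is $O(\eps t^{-1/10+C\eps^2})$ in $H^{-\delta}_y$.

Let $t'>t$ and $D=U(t)-U(t')$. We claim that
\[
\|F(U(t))-F(U(t'))\|_{H^{-\delta}}\lesssim\eps^2[D].
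\]
Consider a cubic term, containing one factor $D$, with frequencies $N_1\ge N_2\ge N_3$. If $N_3>0.9N_1$, its frequencies are $\sim N_1$, and its $L^2$ norm is $\lesssim\eps^2N^{-1}\|D_N\|_2$ for some $N\sim N_1$. These terms are square summable with the weight $N^{-\delta}$, by \eqref{weak}. Otherwise \eqref{prod} and \eqref{weak} give the summable bound $\eps^2N_1^{-2+\delta}[D]$. The quintic part is $O(\eps^4\|D\|_\infty)$ in $L^2$, by \eqref{decay}. This proves the claim.

Since $\int D=0$, we have $[D]=\|D_{yyyy}+yD\|_{H^{-\delta}}$. Absorbing $\eps^2[D]$, we get $[D]\lesssim\eps t^{-1/10+C\eps^2}$. So $U(t)$ converges to some $Q$ in the norm $[\,\cdot\,]$. Corollary \ref{point} gives \eqref{self} and the equation for $Q$.

\emph{Step 5: general data.} Let $\kappa\le0$, and let Schwartz data $u_0^n$ converge to $u_0$ in $H^{s,1}$. By \eqref{linsol} with $q=-\frac18$ applied to differences, the solutions $u^n$ converge in $H^{-1/4}$, locally uniformly in time, to a limit $u$ independent of the sequence.

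By \eqref{ell}, the series $\sum_N\dx^ku^n_N$, $k\le3$, converge uniformly in $n$ on compact subsets of $\{t>0\}$. So $\dx^ku^n\to\dx^ku$ there, and $u$ solves \eqref{eq}. The profiles $f^n$ are bounded in $H^1_{\rm loc}$, so they, and $m^n$, converge locally uniformly. Since \eqref{osc} and the convergence in Step 4 are uniform in $n$, $W^n$ converges pointwise and $Q^n$ converges in $C^3_{\rm loc}$. By Fatou's lemma and weak lower semicontinuity, the estimates of Steps 3 and 4 pass to the limit. So do \eqref{h} and \eqref{ode}, the equation for $m$ holding almost everywhere. If $s\ge1$, the $H^{3/4}$ bound of Step 1 and Proposition \ref{lwp} identify $u$ with the solution in $C(\R;H^s)$.

\emph{Step 6: the dynamics of $m$ for $\kappa\ne0$.} We work on an interval $[1,T]$ on which $|m|\le\eps_1$. By \eqref{weak},
\begin{equation}\label{lead}
|U(t,y)-m(t)Q_0(y)|\lesssim h(t)\lr y^{-\frac{1-\delta}4}.
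\end{equation}
Let $C_0$ be large. Suppose first that $|m|\le C_0g^3$ on every such interval. Then the solution is global by Step 1, and \eqref{global} holds. Estimates \eqref{h} and \eqref{lead} give \eqref{self} with $Q=0$. Since $|m(1)-m(0)|\lesssim\eps^3$, this case requires $|\int u_0|\lesssim\eps^3$.

Otherwise, replacing $u$ by $-u$ if necessary, we have $m(t_1)>C_0g(t_1)^3$ at some time $t_1$. If $\int u_0\ge C\eps^3$, we can take $t_1=1$. While $0<m\le\eps_1$, \eqref{ode} gives $t\dot m\ge-\frac1{100}m-Cg^3$. For large $C_0$, it follows that
\[
m(t)\ge\tfrac12m(t_1)(t/t_1)^{-\frac1{100}}\qquad(t\ge t_1).
\]
With $\tau=\log t$, we therefore have
\begin{equation}\label{inv}
\frac d{d\tau}m^{-2}=-2\kappa c_*+O\big(m^{\frac1{25}}\big)+O\big(C_ue^{-\frac\tau{20}}\big),
\end{equation}
where $C_u$ depends only on $t_1$ and an upper bound for $\eps/m(t_1)$. We take $\eps_1$ so small that the middle term is at most $|\kappa|c_*$ in modulus.

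If $\kappa<0$, \eqref{inv} shows first that $m\to0$, and then that $m^{-2}/\log t\to2|\kappa|c_*$. By \eqref{ode}, $h=o(m)$. Hence \eqref{lead} gives \eqref{log}. This completes the proof of Theorem \ref{thm1}.

If $\kappa>0$, \eqref{inv} cannot hold for all large $\tau$, because $m^{-2}$ is positive. By Step 1, $|m|$ reaches $\eps_1$ at a first finite time $T_*$. By \eqref{ode} and \eqref{lead},
\[
\|U(T_*)\|_\infty\ge\eps_1\|Q_0\|_\infty-C\big(\eps+\eps_1^{\frac{26}{25}}\big)\gtrsim\eps_1 .
\]
Finally, let $u_0=\eps\varphi$ with $\int\varphi>0$. Then $t_1=1$, $m(1)=\eps\int\varphi+O(\eps^3)$, and $C_u$ is independent of $\eps$. Put $\tau_*=\log T_*$. Integrating \eqref{inv} backwards from $\tau_*$ gives $m^{-2}\ge\kappa c_*(\tau_*-\tau)-C$. Hence $\int_0^{\tau_*}m^{1/25}d\tau\lesssim1+\tau_*^{49/50}$, and integrating \eqref{inv} over $[0,\tau_*]$ yields
\[
2\kappa c_*\tau_*=m(1)^{-2}+O\big(1+\tau_*^{\frac{49}{50}}\big).
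\]
This proves \eqref{life} and completes the proof of Theorem \ref{thm2}. \qed

\end{document}
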